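\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\F{\mathbb{F}}
\def\Q{\overline{\mathbb{Q}}_\ell}
\def\GL{{\rm GL}}
\def\I{{\rm I}}
\def\bF{{\bf F}}
\def\bX{{\bf X}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calS{\mathcal{S}}
\def\fg{\mathfrak{g}}
\def\pr{{\rm pr}}
\def\rs{{\rm rs}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Seg}{Seg}

\begin{document}

\title{A short proof of the Braverman--Kazhdan formula\\ for exotic Fourier kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A representation of the dual group of a finite reductive group determines a Fourier kernel. Laumon and Letellier expressed this kernel by Deligne--Lusztig induction and deduced that it is the characteristic function of a complex proposed by Braverman and Kazhdan. We give a shorter proof of both statements, for all groups, all representations and all $q$. The first needs only the 1976 paper of Deligne and Lusztig and the Hasse--Davenport relation. The second also needs the Lusztig--Shoji comparison of Green functions, which we prove directly by computing one intersection number in two ways.
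\end{abstract}

\tableofcontents

\section{Introduction}

Let $(G,F)$ and $(G^\flat,F^\flat)$ be connected reductive groups over $\overline\F_q$, with their Frobenius endomorphisms, in duality in the sense of \cite{DL}. An irreducible $\Q$-character $\pi$ of $G^F$ has a parameter $s_\pi$, which is an $F^\flat$-stable semisimple class of $G^\flat$. The fibres of $\pi\mapsto s_\pi$ are the Lusztig series. Write $\epsilon_G=(-1)^{\F_q\text{-rank}(G)}$, let $v_G$ be the number of positive roots, and put $c_{G,H}=\epsilon_G\epsilon_Hq^{v_G-v_H}$.

We fix a non-trivial character $\psi:\F_q\to\Q^\times$, a Levi subgroup $G'$ of $\GL_n$ stable under the standard Frobenius, and a morphism $\rho^\flat:G^\flat\to G'{}^\flat=G'$ commuting with the Frobenius endomorphisms. Nothing else is assumed about $\rho^\flat$.

\bigskip
{\bf The exotic kernels}
\bigskip

\noindent A class function on a finite group is determined by its \emph{gamma function}, and is the kernel of a Fourier operator (see \S\ref{gamma}). Let $\gamma^{G'}$ be the gamma function of $\psi\circ\Tr$ on $G'^F$. We will see that $\gamma^{G'}(\pi)$ depends only on $s_\pi$, so that we may put
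\[
\gamma^G_\rho(\pi):=c_{G,G'}\,\gamma^{G'}(\rho^\flat(s_\pi)).
\]
Let $\phi^G_\rho$ and $\bF^G_\rho$ be the corresponding kernel and operator. The same definition applies to any $F$-stable maximal torus of $G$, using the restriction of $\rho^\flat$ to its dual.

\bigskip
{\bf The kernel as a sum of Deligne--Lusztig inductions}
\bigskip

\noindent Choose an $F$-stable maximal torus $T$ in an $F$-stable Borel subgroup $B=TU$. Let $N$ be its normalizer and $W=N/T$. For $w\in W$, identify the $F$-stable maximal torus $T_w$ of type $w$ with $T$ equipped with the Frobenius $wF$, and write $R_w=R_{T_w}^G$.

The space $\calC([T/N]^F)$ of \cite{LL} consists of the families $f=(f_w)_{w\in W}$ of functions $f_w:T^{wF}\to\Q$ such that $f_{xwF(x)^{-1}}(x(t))=f_w(t)$ for all $x\in W$. One such family is $\phi_\rho^{[T/N]}=(\phi_\rho^{T_w})_w$. Put
\[
\I(f)=\frac1{|W|}\sum_{w\in W}R_w(f_w),\qquad
\epsilon(f)=(\sgn(w)f_w)_w,\qquad
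\bF^{[T/N]}_\rho(f)=(\bF_\rho^{T_w}f_w)_w.
\]
The map $\I$ is injective by the orthogonality formula \cite[Theorem 6.8]{DL}.

\begin{theorem}\label{A}
We have
\[
\bF^G_\rho\circ(q^{-v_G}\,\I\circ\epsilon)=\I\circ\bF_\rho^{[T/N]}
\qquad\text{and}\qquad
\phi^G_\rho=\I(\phi_\rho^{[T/N]}).
\]
Moreover, if $T'$ is an $F$-stable maximal torus of $G'$ containing $\rho^\flat(T_w^\flat)$ and $\rho_w:T'\to T_w$ is the dual morphism, then $\phi_\rho^{T_w}=c_{T_w,T'}\,(\rho_w)_!(\psi\circ\Tr)$.
\end{theorem}

\bigskip
{\bf The kernel as a characteristic function}
\bigskip

\noindent The weights of $\rho^\flat$ define a morphism $\rho:\mathbb G_m^n\to T$. The complex $\Phi^T_\rho=\rho_!\Tr^*\mathcal L_\psi[n]$ carries a $W$-equivariant structure and a Weil structure, recalled in \S\ref{BKsec}. Let $\Phi^G_\rho=\Ind_T^G(\Phi^T_\rho)^W$.

\begin{theorem}\label{B}
The characteristic function of $\Phi^G_\rho$ is $\epsilon_G\,\phi^G_\rho$.
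\end{theorem}

These are Theorems 1.0.1 and 1.0.2 of Laumon and Letellier \cite{LL}. The second was conjectured by Braverman and Kazhdan \cite{BK1,BK2} under a positivity condition on $\rho^\flat$, and proved by them for $\GL_n$ and in semisimple rank at most one. T.-H.~Chen obtained other proofs from a vanishing theorem for complexes on $G$ \cite{C1,C2}, after the work of Cheng and Ng\^o on $\GL_n$ \cite{CN}.

\bigskip

The formal step of our proof, Proposition \ref{formal}, is the torus case of an argument in \cite[\S4.2]{LL}. To apply it one must know $\gamma^{G'}$. In \cite{LL} this comes from the commutation of Lusztig induction with the Fourier transform on Lie algebras \cite{Le}, the Jordan decomposition of characters, and a study of Lusztig series under Levi induction and normal morphisms. We observe that \emph{the formal step, applied first to $G'$, computes $\gamma^{G'}$}, so none of these is needed. The resulting formula is Kondo's \cite{Ko}; see also \cite[Theorem 1.3]{BK2}. That $\Tr(x)$ depends only on the semisimple part of $x$ has been used for such sums before \cite{SS}, \cite[\S5]{Ch}.

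To pass from Theorem \ref{A} to Theorem \ref{B}, the earlier proofs quote the comparison between Deligne--Lusztig induction and induction of sheaves (Theorem \ref{green} below). It is due to Lusztig \cite{Lu} for large $q$ and to Shoji \cite{Sh} in general, through the theory of character sheaves. A reader who accepts it can stop at the end of \S\ref{geo}. The appendix proves it from the Lefschetz--Verdier formula and standard intersection theory, so that character sheaves are not used at all. The view of this comparison as an interchange of two traces appears in \cite{BP} and is carried out with higher categories in \cite{GRV}. The device of intersecting with the graph of Frobenius in two different orders is borrowed from \cite{YZ}.

\section{Reminders and notation}

\subsection{Gamma functions}\label{gamma}

For a class function $\phi$ on a finite group $H$, put
\[
\bF_\phi(f)(x)=\sum_{y\in H}\phi(xy)f(y),\qquad
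\gamma_\phi(\pi)=\frac1{\pi(1)}\sum_{x\in H}\phi(x)\pi(x).
\]
Let $\delta_x$ be the characteristic function of $\{x\}$, and $\pi^\vee$ the dual of an irreducible character $\pi$. Then
\begin{equation}\label{Fgamma}
\bF_\phi(\pi)=\gamma_\phi(\pi)\,\pi^\vee,\qquad \bF_\phi(\delta_1)=\phi .
\end{equation}
The map $\phi\mapsto\gamma_\phi$ is a bijection onto the functions on irreducible characters, with inverse $\gamma\mapsto|H|^{-1}\sum_\pi\gamma(\pi)\pi(1)\pi^\vee$. (The factor $|H|^{-1}$, omitted in the inversion formula printed in \cite{LL}, is forced by the definition of $\gamma_\phi$.)

\subsection{Parameters}

After the usual choices of roots of unity, a character $\theta$ of the rational points of a torus $S$ has a parameter $s_\theta\in S^\flat$, and $\theta\mapsto s_\theta$ is an isomorphism onto the rational points of $S^\flat$ \cite[\S5]{DL}. By construction
\begin{equation}\label{param}
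s_{\theta\circ f}=f^\flat(s_\theta),\qquad s_{\theta\circ{\rm Nr}}=s_\theta,
\end{equation}
where $f$ is a morphism of tori commuting with Frobenius and ${\rm Nr}:S^{F^m}\to S^F$ is the norm.

\subsection{Deligne--Lusztig induction}

For an automorphism $a$ of a variety $X$, let $L(a,X)=\sum_i(-1)^i\Tr(a,H^i_c(X,\Q))$. Let $\calB=G/B$ and let $O_w\subset\calB\times\calB$ be the $G$-orbit of $(B,\dot wB)$. Put
\[
X_w=\{b\in\calB\mid(b,F(b))\in O_w\},\qquad Y_w=\{xU\mid x^{-1}F(x)\in U\dot wU\}.
\]
The group $G^F\times T^{wF}$ acts on $Y_w$ by $(g,t)\cdot xU=gxtU$, and $Y_w\to X_w$ is a $T^{wF}$-torsor. The linear map $R_w$ is defined by
\[
R_w(\delta_t)(g)=|T^{wF}|^{-1}L((g,t^{-1}),Y_w).
\]
We have $\epsilon_{T_w}=\sgn(w)\epsilon_G$ and $R_w(\theta)^\vee=R_w(\theta^{-1})$. We use three facts from \cite{DL}.

\begin{itemize}
\item[(D1)] For every irreducible constituent $\pi$ of $R_w(\theta)$, the parameter $s_\pi$ is the class of $s_\theta$. This defines $s_\pi$ unambiguously for every irreducible $\pi$ \cite[5.22, 6.3, 7.7]{DL}.
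\item[(D2)] $\delta_1=q^{-v_G}|W|^{-1}\sum_w\sgn(w)R_w(\delta_1)$ \cite[7.5]{DL}.
\item[(D3)] If a class function $f$ on $G^F$ takes the same value at each element as at its semisimple part, then $f=|W|^{-1}\sum_wR_w(f|_{T_w^F})$. Indeed $R_w(f|_{T_w^F})=f\cdot R_w(1)$ by the character formula \cite[4.2]{DL}, and $|W|^{-1}\sum_wR_w(1)=1$ \cite[(7.14.1)]{DL}.
\end{itemize}

\section{Gamma functions constant on Lusztig series}

\begin{proposition}\label{formal}
Let $\Gamma$ be a function on the $F^\flat$-stable semisimple classes of $G^\flat$. Let $\phi$ on $G^F$ and $\phi_w$ on $T^{wF}$ be the kernels of the gamma functions
\[
\pi\mapsto\epsilon_Gq^{v_G}\Gamma(s_\pi),\qquad \theta\mapsto\epsilon_{T_w}\Gamma(s_\theta).
\]
Then
\[
q^{-v_G}\sgn(w)\,\bF_\phi\circ R_w=R_w\circ\bF_{\phi_w}\quad(w\in W),
\qquad
\phi=\frac1{|W|}\sum_{w\in W}R_w(\phi_w).
\]
\end{proposition}

\begin{proof}
By (\ref{Fgamma}) and (D1), both sides of the first identity send a character $\theta$ to $\epsilon_{T_w}\Gamma(s_\theta)R_w(\theta^{-1})$. For the second, apply $\bF_\phi$ to (D2) and use the first.
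\end{proof}

\section{Exotic Fourier operators}

\subsection{Gauss sums}

For $a\in\F_{q^m}^\times$, let $\chi_{a,m}$ be the character of $\F_{q^m}^\times$ with parameter $a$, and put
\[
g_m(a)=-\sum_{x\in\F_{q^m}^\times}\chi_{a,m}(x)\,\psi(\Tr_{\F_{q^m}/\F_q}x).
\]
The substitution $x\mapsto x^q$ shows that $g_m(a^q)=g_m(a)$. Since $\chi_{a,me}=\chi_{a,m}\circ{\rm Nr}$, the Hasse--Davenport relation reads $g_{me}(a)=g_m(a)^e$.

Let $s\in\GL_n$ be semisimple with $F$-stable class. Its multiset of eigenvalues is a sum of orbits $\{a,a^q,\dots,a^{q^{m-1}}\}$, where $m=[\F_q(a):\F_q]$. Let $\fg(s)$ be the product of the $g_m(a)$ over these orbits, counted with multiplicity.

Let $D=\mathbb G_m^n$ be the diagonal torus, let $F_0(x)=x^q$, and let $\sigma\in S_n$ act by $(\sigma x)_{\sigma(i)}=x_i$. Every $F$-stable maximal torus of $\GL_n$ is identified by conjugation with some $(D,\sigma F_0)$. The sign $\epsilon$ of this torus is $\epsilon_\sigma:=(-1)^n\sgn(\sigma)$.

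\begin{lemma}\label{gauss}
For every character $\theta$ of $D^{\sigma F_0}$,
\[
\sum_{x\in D^{\sigma F_0}}\theta(x)\,\psi(\Tr x)=\epsilon_\sigma\,\fg(s_\theta).
\]
\end{lemma}

\begin{proof}
Both sides are products over the cycles of $\sigma$, so we may assume that $\sigma$ is an $n$-cycle. Then $\epsilon_\sigma=-1$, and the first coordinate identifies $D^{\sigma F_0}$ with $\F_{q^n}^\times$ and $\Tr$ with the field trace. If $\theta=\chi_{a,n}$, the left side is $-g_n(a)$.

The norm $D^{F_0^n}\to D^{\sigma F_0}=\F_{q^n}^\times$ is $x\mapsto\prod_{j=0}^{n-1}x_{\sigma^{-j}(1)}^{q^j}$. By (\ref{param}), the coordinates of $s_\theta$ are therefore $a,a^q,\dots,a^{q^{n-1}}$ in some order. If $a$ has degree $m$, then $\fg(s_\theta)=g_m(a)^{n/m}=g_n(a)$.
\end{proof}

\subsection{The standard gamma function}

\begin{proposition}[Kondo's formula]\label{kondo}
For every irreducible character $\pi$ of $G'^F$,
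\[
\gamma^{G'}(\pi)=\epsilon_{G'}\,q^{v_{G'}}\,\fg(s_\pi).
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{formal} to the group $G'$ and to $\Gamma=\fg$. By Lemma \ref{gauss}, each $\phi_w$ is the restriction of $\psi\circ\Tr$ to the corresponding torus. A matrix has the same trace as its semisimple part, so (D3) gives $\phi=\psi\circ\Tr$. Hence $\gamma^{G'}=\gamma_\phi$, which is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

By Proposition \ref{kondo},
\begin{equation}\label{gammarho}
\gamma^G_\rho(\pi)=\epsilon_Gq^{v_G}\,\fg(\rho^\flat(s_\pi)),\qquad
\gamma^{T_w}_\rho(\theta)=\epsilon_{T_w}\,\fg(\rho^\flat(s_\theta)).
\end{equation}
The two displayed identities of the theorem thus follow from Proposition \ref{formal} with $\Gamma=\fg\circ\rho^\flat$.

Let $\lambda_1,\dots,\lambda_n\in X(T^\flat)=Y(T)$ be the weights of $\rho^\flat$ in any order, and define $\rho:D\to T$ by $\rho(x)=\prod_i\lambda_i(x_i)$. For any $\sigma\in S_n$ such that $\rho\circ\sigma F_0=wF\circ\rho$, we have
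\begin{equation}\label{explicit}
\phi_\rho^{T_w}(t)=\epsilon_{T_w}\epsilon_\sigma\sum_{x\in D^{\sigma F_0},\ \rho(x)=t}\psi(\Tr x).
\end{equation}
Indeed, by Lemma \ref{gauss} the gamma function of the right side is $\theta\mapsto\epsilon_{T_w}\fg(s_{\theta\circ\rho})$. By (\ref{param}), the coordinates $\lambda_i(s_\theta)$ of $s_{\theta\circ\rho}$ are the eigenvalues of $\rho^\flat(s_\theta)$, so this is $\gamma_\rho^{T_w}$. Identifying $T'$ with some $(D,\sigma F_0)$ turns (\ref{explicit}) into the last assertion of the theorem.\qed

\section{Geometric realization}\label{geo}

We write $\bX_K$ for the characteristic function of a complex $K$ with a Weil structure.

\subsection{Induction of complexes}

Let $d=\dim G$ and $M=\{(g,b)\in G\times\calB\mid gb=b\}$. Define $\kappa:M\to T$ by $\kappa(g,xB)=x^{-1}gx\bmod U$, and consider the proper morphism
\[
h:M\to G\times T,\qquad h(g,b)=(g,\kappa(g,b)).
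\]
Let $G_\rs$ be the dense open set of elements whose centralizer is a maximal torus. Its inverse image $M_\rs$ is isomorphic to $G/T\times T_\rs$. The group $W$ acts on it by $w(xT,t)=(x\dot w^{-1}T,w(t))$, compatibly with its action on the second factor of $G\times T$.

The map $M\to G$ is small, so $\calS:=h_*\Q$ is, up to a shift, the intermediate extension of its restriction over $G_\rs$. It thus inherits a $W$-equivariant structure compatible with its Weil structure. In particular it has a Weil structure for the Frobenius $wF:(g,t)\mapsto(F(g),wF(t))$. Let $Q_w(g,t)$ be the corresponding characteristic function on $G^F\times T^{wF}$.

\begin{theorem}[Lusztig, Shoji]\label{green}
For $g\in G^F$ and $t\in T^{wF}$ we have $Q_w(g,t)=R_w(\delta_t)(g)$.
\end{theorem}

A proof is given in the appendix. For a complex $K$ on $T$, put
\[
\Ind_T^G(K)=\pr_{G\,!}(\calS\otimes\pr_T^*K)[2v_G].
\]
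This is Lusztig's induction, normalized as in \cite{LL} so that $\bX_{\Ind_T^GK}=R_1(\bX_K)$.

Suppose that $K$ has compatible $W$-equivariant and Weil structures, and let $\bX_{K,w}$ be its characteristic function for $wF$. Then $W$ acts on $\Ind_T^G(K)$. Up to an even shift, the stalk at $g\in G^F$ is the finite sum $\bigoplus_t\calS_{(g,t)}\otimes K_t$. Only the summands with $wF(t)=t$ contribute to the trace of $wF$. Averaging over $w$ and using Theorem \ref{green}, we get
\begin{equation}\label{indtrace}
\bX_{\Ind_T^G(K)^W}(g)=\frac1{|W|}\sum_{w\in W}\sum_{t\in T^{wF}}Q_w(g,t)\,\bX_{K,w}(t)
=\frac1{|W|}\sum_{w\in W}R_w(\bX_{K,w})(g).
\end{equation}
Note that $K$ need not be perverse.

\subsection{The Braverman--Kazhdan complex}\label{BKsec}

Write $F(t)=\tau(t^q)$, where $\tau$ is an automorphism of $T$ of finite order. The multiset $\{\lambda_i\}$ is stable under $W$. It is also stable under $\tau$, because $\rho^\flat$ commutes with Frobenius. For $\alpha$ in the group generated by $W$ and $\tau$, let $\alpha'\in S_n$ be the unique permutation which satisfies $\alpha\circ\lambda_i=\lambda_{\alpha'(i)}$ and is increasing on each set $\{i\mid\lambda_i=\lambda\}$. Then $\alpha\mapsto\alpha'$ is a homomorphism and $\rho\circ\alpha'=\alpha\circ\rho$.

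Let $\mathcal L_\psi$ be the Artin--Schreier sheaf with characteristic function $\psi$. As $\Tr:D\to\mathbb A^1$ is $S_n$-invariant, the complex
\[
\Phi_\rho^T=\rho_!\Tr^*\mathcal L_\psi[n]
\]
gets a $W$-equivariant structure from the permutations $w'$, and a compatible Weil structure from the Frobenius $\tau'F_0$ of $D$. We multiply the first by the $\tau$-invariant character $w\mapsto\sgn(w)\sgn(w')$, and the second by $\sgn(\tau')$. In \cite{LL} the torus $\rho^\flat(T^\flat)$ is assumed to be diagonal. Then $\tau'=1$, and we recover the structures used there.

\begin{proof}[Proof of Theorem \ref{B}]
Let $w\in W$ and $\sigma=w'\tau'$, so that $\rho\circ\sigma F_0=wF\circ\rho$. Grothendieck's trace formula on the fibres of $\rho$, followed by (\ref{explicit}), gives
\[
\bX_{\Phi^T_\rho,w}(t)=\sgn(w)\sgn(\sigma)(-1)^n\sum_{x\in D^{\sigma F_0},\ \rho(x)=t}\psi(\Tr x)
=\epsilon_G\,\phi_\rho^{T_w}(t).
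\]
By (\ref{indtrace}) and Theorem \ref{A}, we conclude that $\bX_{\Phi^G_\rho}=\epsilon_G\,\I(\phi_\rho^{[T/N]})=\epsilon_G\,\phi^G_\rho$.
\end{proof}

\section{Appendix: proof of Theorem \ref{green}}

We show that suitable sums of each side of Theorem \ref{green} equal the same intrinsic invariant of a fixed point scheme.

\subsection{Two facts on intersection numbers}

Let $\Sigma$ be a projective scheme embedded in a smooth variety $V$, with Segre class $\Seg(\Sigma,V)$. The integer
\[
e(\Sigma)=\int_\Sigma c(T_V)\cap\Seg(\Sigma,V)
\]
does not depend on the embedding \cite[Example 4.2.6]{Fu}. Now let $V\to A$ be a morphism, and let $\Delta\subset A$ be regularly embedded of codimension $\dim V$, with normal bundle $\nu$. Suppose that $\Sigma$ is open and closed in the inverse image of $\Delta$. By \cite[Proposition 6.1(a)]{Fu}, the part of the refined intersection $\Delta^![V]$ lying on $\Sigma$ has degree $\int_\Sigma c(\nu)\cap\Seg(\Sigma,V)$. Therefore
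\begin{equation}\label{fulton}
\text{this degree is $e(\Sigma)$ whenever $c(\nu|_\Sigma)=c(T_V|_\Sigma)$.}
\end{equation}
For example, if $u$ is an automorphism of a smooth projective variety $V$ with fixed point scheme $V^u$, the Lefschetz formula gives
\begin{equation}\label{lef}
L(u,V)=e(V^u).
\end{equation}

The second fact is a variant of \cite[Proposition A.12]{YZ}.

\begin{lemma}\label{local}
Let $h:M\to A$ be a proper morphism of varieties, with $M$ smooth of dimension $d$, and let $\varphi$ be a Frobenius endomorphism of $A$. Let $\Gamma\subset M\times M$ be a closed subvariety of dimension $d$ on which $h\circ\pr_1=\varphi\circ h\circ\pr_2$. The class of $\Gamma$ defines a morphism $\varphi^*h_*\Q\to h_*\Q$. Its trace on the stalk at $a\in A^\varphi$ is the degree of the part of $\Gamma\cdot\Delta_M$ lying over $a$.
\end{lemma}

\begin{proof}
The class of $\Gamma$ is a cohomological correspondence $\pr_1^*\Q\to\pr_2^!\Q$ on $\Gamma$, and the morphism in question is its push-forward by $h$. The Lefschetz--Verdier trace of this correspondence is the restriction to the diagonal of the class of $\Gamma$, which is the class of $\Gamma\cdot\Delta_M$ (see \cite{Ol}). Traces commute with proper push-forward \cite[Proposition 1.2.5]{Va}, so the stated degree is the local term at $a$ of the push-forward. Finally $\varphi$ is contracting near $a$, so this local term is the trace on the stalk \cite[Theorem 2.1.3]{Va}.
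\end{proof}

\subsection{The fixed point scheme}

Fix $g\in G^F$, with Jordan decomposition $g=su$, and $t\in T$. For $y\in W$ put
\[
\alpha_y=R_y(\delta_t)(g),\qquad\beta_y=Q_y(g,t)
\]
if $yF(t)=t$, and $\alpha_y=\beta_y=0$ otherwise. We prove $\alpha_w=\beta_w$ by induction on the length of $w$. For $w=1$, both count the $b\in\calB^F$ with $gb=b$ and $\kappa(g,b)=t$.

Let $w=r_1\cdots r_l$ be a reduced expression with $l\geq1$, and write
\[
(1+r_1)\cdots(1+r_l)=\sum_y\mu_y\,y\quad\text{in }\mathbb Z[W].
\]
Then $\mu_w=1$, and every other $y$ with $\mu_y\neq0$ is shorter than $w$. Let $P_i\supset B$ be the minimal parabolic subgroup attached to $r_i$, and let $\pi_i:\calB\to G/P_i$ be the projection. Put
\[
Z=\{(b_0,\dots,b_l)\in\calB^{l+1}\mid\pi_i(b_{i-1})=\pi_i(b_i)\text{ for all }i\},\qquad
X=\{z\in Z\mid b_l=F(b_0)\}.
\]
The projective scheme $X$ is smooth, because $b_l:Z\to\calB$ is smooth and $F$ has zero differential. It is the compactification of $X_w$ from \cite[\S9]{DL}.

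Let $\Sigma$ be the open and closed subscheme of the fixed point scheme $X^g$ on which $\kappa(g,b_0)$ takes the value $t$. The induction is completed by the two equalities
\[
\sum_y\mu_y\alpha_y=e(\Sigma)=\sum_y\mu_y\beta_y .
\]

\subsection{The first equality}

Let $\calB^s_t$ be the open and closed part of $\calB^s$ on which $\kappa(s,b)=t$. We first check that
\begin{equation}\label{alpha}
\alpha_y=L(u,X_y\cap\calB^s_t).
\end{equation}
Let $Y'$ be the inverse image of $X_y\cap\calB_t^s$ in $Y_y$. For $xU\in Y'$ we have $xtU=sxU\in Y_y$, so $Y'$ is empty unless $t\in T^{yF}$. If $t\in T^{yF}$, then $Y'$ is the fixed locus of $(s,t^{-1})$.

By \cite[Theorem 3.2]{DL}, the Lefschetz number of an automorphism of finite order equals that of its $p$-part on the fixed locus of its prime-to-$p$ part, where $p$ is the characteristic. Hence $L((g,t^{-1}),Y_y)=L(u,Y')$. As $T^{yF}$ acts freely, the same theorem gives $L((u,t'),Y')=0$ for $t'\neq1$ in $T^{yF}$. Averaging over $t'$ gives $L(u,Y'/T^{yF})=|T^{yF}|^{-1}L(u,Y')$, which is (\ref{alpha}).

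Now let $X'$ be the part of $X^s$ on which $b_0\in\calB^s_t$. It is smooth and projective, since $s$ has order prime to $p$. As $s$ and $u$ are powers of $g$, we have $(X')^u=\Sigma$ as schemes. So $e(\Sigma)=L(u,X')$ by (\ref{lef}).

The map $b_0:X'\to\calB^s_t$ is the base change, along $b\mapsto(b,F(b))$, of the proper map
\[
f=(b_0,b_l):Z^s\to\calB^s\times\calB^s .
\]
The map $f$ is equivariant under $H=C_G(s)^\circ$, which contains $u$. Each component of $\calB^s$ is a flag variety of $H$, so $H$ has finitely many orbits on $\calB^s\times\calB^s$, with connected stabilizers. On each orbit the sheaves $R^if_*\Q$ are therefore constant as $H$-equivariant sheaves.

The fibre of $f$ over a point of $O_y$ has Euler characteristic $\mu_y$. Indeed, choose a maximal torus that contains $s$ and fixes this point. Its fixed points in the fibre correspond to the subwords of $r_1\cdots r_l$ with product $y$. By the Leray spectral sequence over each orbit and (\ref{alpha}),
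\[
e(\Sigma)=L(u,X')=\sum_y\mu_y\,L(u,X_y\cap\calB^s_t)=\sum_y\mu_y\alpha_y .
\]

\subsection{The second equality}

For a parabolic subgroup $P$, the scheme $\{(x,b)\in G\times G/P\mid xb=b\}$ is the inverse image of the diagonal under the smooth map $(x,b)\mapsto(b,xb)$. So it is smooth of dimension $d$, and its normal bundle is the pull-back of $T_{G/P}$. Since $T_G$ is trivial, \emph{its tangent bundle has total Chern class $1$}. For $P=B$ this scheme is $M$. For $P=P_i$ call it $M_i$, and write again $\pi_i:M\to M_i$ for the projection.

Let $\Delta$ be the diagonal of $\prod_iM_i$, and consider
\[
M^{l+1}\to\Big(\prod_iM_i\Big)^2,\qquad(m_0,\dots,m_l)\mapsto\big((\pi_im_{i-1})_i,(\pi_im_i)_i\big).
\]
The inverse image of $\Delta$ is the scheme $C=\{(x,z)\in G\times Z\mid xz=z\}$. It carries the $d$-dimensional cycle class $\zeta=\Delta^![M^{l+1}]$.

The variety $M\times_GM$ is the union, over $y\in W$, of the sets
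\[
\{(x,b,b')\mid(b,b')\in O_y,\ xb=b,\ xb'=b'\},
\]
each irreducible of dimension $d$. Their closures $\Gamma_y$ are the closures of the graphs $\{(y(m),m)\mid m\in M_\rs\}$. A $d$-cycle on $M\times_GM$ is thus determined by its restriction over $G_\rs$. There, $\pi_i$ is the \'etale quotient by $r_i$, so the intersection defining $\zeta$ is transverse and consists of the chains with $m_{i-1}\in\{m_i,r_i(m_i)\}$. Hence the proper map $(m_0,m_l):C\to M\times_GM$ sends
\begin{equation}\label{push}
\zeta\ \longmapsto\ \sum_y\mu_y[\Gamma_y].
\end{equation}
Let $j:M\to M\times M$ be the graph $m\mapsto(m,F(m))$. We compute in two ways the degree of the part of $j^!\zeta$ on which $h(m_0)=(g,t)$.

First, refined pull-backs commute \cite[Theorem 6.4]{Fu}, so $j^!\zeta=\Delta^![V]$, where
\[
V=\{(m_0,\dots,m_l)\in M^{l+1}\mid m_l=F(m_0)\}\simeq M^l .
\]
The inverse image of $\Delta$ in $V$ is defined by $xz=z$, $F(x)=x$ and $b_l=F(b_0)$. As the fixed point scheme $G^F$ is reduced, this inverse image is $\coprod_{x\in G^F}X^x$, and its part over $(g,t)$ is $\Sigma$. Both $T_V$ and the normal bundle of $\Delta$ have total Chern class $1$. By (\ref{fulton}) the degree is $e(\Sigma)$.

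Second, $j^!$ commutes with proper push-forward \cite[Theorem 6.2]{Fu}. By (\ref{push}), it remains to see that the part of $j^![\Gamma_y]$ over $(g,t)$ has degree $\beta_y$. Let $\Gamma_y'$ be the closure of the graph $\{(yF(m),m)\mid m\in M_\rs\}$. The map $1\times F$ is finite, flat and bijective, and $(1\times F)^*[\Gamma_y]=[\Gamma'_y]$, as one sees over $G_\rs$. Therefore $j^![\Gamma_y]=\Gamma_y'\cdot\Delta_M$ \cite[Proposition 6.6]{Fu}.

On $\Gamma'_y$ we have $h\circ\pr_1=yF\circ h\circ\pr_2$. If $yF(t)\neq t$, no part of the intersection lies over $(g,t)$, and the degree is $0=\beta_y$. Otherwise apply Lemma \ref{local} with $A=G\times T$ and $\varphi=yF$. The morphism $(yF)^*\calS\to\calS$ defined by $\Gamma'_y$ agrees over $G_\rs$ with the Weil structure defining $Q_y$. It agrees with it everywhere, because $\calS$ is an intermediate extension. So the degree is $Q_y(g,t)=\beta_y$.

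Thus $e(\Sigma)=\sum_y\mu_y\beta_y$, and Theorem \ref{green} is proved.\qed

\end{document}
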